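# A Complete Axiom System for Propositional Interval Temporal Logic without Auxiliary Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Propositional Interval Temporal Logic (PITL) has operators for the sequential composition (*chop*) and iteration (*chop-star*) of formulas. Moszkowski's complete axiom system for PITL with infinite time includes an inference rule that introduces auxiliary variables. We prove that the system remains complete when this rule is deleted and nothing is added. Moreover, every valid formula has a deduction containing only its own variables and its own chop-star subformulas. As a consequence, the logic of chop and *until* can be axiomatised without the table-based rule of Rosner and Pnueli. We also settle the position of Moszkowski's more restrictive notion of right-completeness: it fails for the reduced system, and one ordinary axiom restores it. The main step uses finite monoids to obtain induction along the runs of an automaton from plain induction over time.

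## 1. Introduction

Interval Temporal Logic [Mos86] describes a computation through properties of its stretches of consecutive states. Its propositional version PITL allows negation, chop and chop-star to be nested freely. Over infinite time it defines the omega-regular languages, so a proof system must be able to reason about their complements.

Moszkowski [Mos12] solved the longstanding problem of axiomatising PITL with infinite time. Three of his four inference rules are modus ponens and two generalisation rules. The fourth lets a deduction introduce a fresh variable recording whether the prefix read so far satisfies a given formula. His completeness proof uses such variables to name the control states of automata. Earlier systems for sublogics with infinite time also have special rules [RP86, Pae89], whereas none is needed for finite time [Mos04]. To our knowledge, it has not been determined whether the fourth rule is necessary.

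We show that it is redundant. We also show that a deduction never needs a chop-star formula which is absent from its conclusion. Completeness therefore holds simultaneously for all sublogics obtained by restricting the available chop-stars, including the sublogic with none.

The difficulty is that the remaining axioms contain no induction principle for a finite iteration followed by an infinite suffix. They only provide induction over single time steps. Indeed, we show that the missing principle has no deduction which treats the formula for the suffix as a placeholder. Each of its instances is nevertheless deducible, by an argument that depends on a finite monoid associated with the instance.

Section 2 presents the logic and the main theorems. Sections 3–5 treat finite time, definable languages and maximal consistent sets. Section 6 contains the central argument. Section 7 constructs models, and Section 8 finishes the completeness proof. Section 9 concerns right-completeness. Section 10 gives the application to *until*, and Sections 11 and 12 discuss related and future work.

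## 2. Propositional Interval Temporal Logic

We use the syntax and semantics of [Mos12]. With $p$ ranging over propositional variables, the formulas are

$$A ::= \mathit{true}\mid p\mid \neg A\mid A\vee A\mid \mathit{skip}\mid A\frown A\mid A^\star .$$

The connectives $\wedge,\supset,\equiv$ are defined as usual, and $\mathit{false}$ is $\neg\mathit{true}$. Chop binds more tightly than the binary Boolean connectives. A *state formula* $w$ contains no $\mathit{skip}$, chop or chop-star.

An *interval* $\sigma=\sigma_0\sigma_1\dots$ is a nonempty finite or infinite sequence of truth assignments. Its length $|\sigma|$ is the number of states minus one, or $\omega$. We write $\sigma_{i:j}$ for $\sigma_i\dots\sigma_j$ and $\sigma_{i\uparrow}$ for the suffix starting at $\sigma_i$. The non-Boolean semantic clauses are as follows:

- $\sigma\models p$ iff $p$ is true in $\sigma_0$.
- $\sigma\models\mathit{skip}$ iff $|\sigma|=1$.
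- $\sigma\models A\frown B$ iff $\sigma_{0:i}\models A$ and $\sigma_{i\uparrow}\models B$ for some natural number $i\le|\sigma|$.
- $\sigma\models A^\star$ iff there are *cut points* $0=i_0<i_1<\cdots$ with every $\sigma_{i_k:i_{k+1}}$ satisfying $A$. For finite $\sigma$ the sequence ends at $|\sigma|$, possibly with just one term. For infinite $\sigma$ it is infinite.

We use these abbreviations:

$$\begin{array}{lll}
\bigcirc A=\mathit{skip}\frown A, & \Diamond A=\mathit{true}\frown A, & \Box A=\neg\Diamond\neg A,\\
\mathit{more}=\bigcirc\mathit{true}, & \mathit{empty}=\neg\mathit{more}, & \mathit{finite}=\Diamond\mathit{empty},\\
\mathit{inf}=\neg\mathit{finite}, & \Box_f A=\neg((\neg A)\frown\mathit{true}), & A^\omega=A^\star\wedge\mathit{inf}.
\end{array}$$

*PTL formulas* are built from $\mathit{true}$, $\mathit{skip}$ and variables by Boolean connectives, $\bigcirc$ and $\Diamond$. A formula is *valid* if all finite and infinite intervals satisfy it.

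### 2.1. The Axiom System

Table 1 defines the system $\mathsf H$.

| Name | Axiom or rule |
|---|---|
| VPTL | All substitution instances of valid PTL formulas |
| P2 | $(A\frown B)\frown C\equiv A\frown(B\frown C)$ |
| P3 | $(A\vee A')\frown B\supset A\frown B\vee A'\frown B$ |
| P4 | $A\frown(B\vee B')\supset A\frown B\vee A\frown B'$ |
| P5 | $\mathit{empty}\frown A\equiv A$ |
| P6 | $\mathit{finite}\supset(A\frown\mathit{empty}\equiv A)$ |
| P7 | $w\supset\Box_f w$ |
| P8 | $\Box_f(A\supset A')\wedge\Box(B\supset B')\supset(A\frown B\supset A'\frown B')$ |
| P9 | $A^\star\equiv\mathit{empty}\vee(A\wedge\mathit{more})\frown A^\star$ |
| P10 | $A\wedge\Box(A\supset(B\wedge\mathit{more})\frown A)\supset B^\omega$ |
| MP | From $A\supset B$ and $A$ infer $B$ |
| $\Box_f$FGen | From $\mathit{finite}\supset A$ infer $\Box_f A$ |
| $\Box$Gen | From $A$ infer $\Box A$ |

*Table 1. The axiom system $\mathsf H$.*

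The system of [Mos12] consists of $\mathsf H$ and the following rule, in which $p$ must not occur in $A$ or $B$:

$$\text{from }\ \Box_f\bigl(\Box(\mathit{empty}\supset p)\equiv B\bigr)\supset A\ \text{ infer }A. \tag{Aux}$$

### 2.2. Soundness, Completeness and Right-Completeness

The axioms of $\mathsf H$ are valid and its rules preserve validity, so $\mathsf H$ is sound. Here is our main result.

**Theorem 2.1 (Completeness without Auxiliary Variables).** *Every valid PITL formula $A$ is deducible in $\mathsf H$. The deduction can be chosen so that every variable and every chop-star formula occurring in it is a subformula of $A$.*

Following [Mos12], a variable of $A$ is a *right-variable* if it never occurs in $A$ inside the left operand of a chop or inside a chop-star. A system is *right-complete* if each valid $A$ has a deduction in which no right-variable of $A$ ever occurs in such a position. Moszkowski proves completeness in this form so that he can substitute for right-variables. Consider the following valid axiom, a version of Segerberg's induction axiom for dynamic logic (see [HKT00]):

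$$\Box(B\frown A\supset A)\supset(B^\star\frown A\supset A). \tag{Ind}$$

**Theorem 2.2 (Right-Completeness).** *The system $\mathsf H$ is not right-complete. The system $\mathsf H+\mathrm{Ind}$ is right-complete.*

### 2.3. Summary of the Completeness Proof

Let $V$ be a finite set of variables. A *fragment* is a set $\mathcal F$ of formulas over $V$ which contains $V$, $\mathit{true}$ and $\mathit{skip}$ and is closed under subformulas, $\neg$, $\vee$ and chop. The formulas whose variables and chop-star subformulas all occur in a given $A$ form a fragment. It therefore suffices to deduce each valid member of a fragment without leaving that fragment.

**In Sections 3–8 we fix $\mathcal F$. The symbol $\vdash$ means deducibility in $\mathsf H$ with all lines in $\mathcal F$, and formulas belong to $\mathcal F$ unless otherwise stated.**

We first prove completeness for finite time inside $\mathcal F$. This lets us regard left operands of chop as regular languages, which induce relations between maximal consistent sets. The main task is to show that a transition along such a relation can be simulated by finitely many one-letter transitions (Lemma 6.3). A standard model construction and a reduction of $B^\omega$ then finish the proof.

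The following elementary laws are deduced in Appendix A.

- **(C1)** If $\vdash\mathit{finite}\supset(A\supset A')$ and $\vdash B\supset B'$, then $\vdash A\frown B\supset A'\frown B'$.
- **(C2)** Chop deducibly distributes over finite disjunctions, including the empty one, in each operand.
- **(C3)** $\vdash(w\wedge A)\frown B\equiv w\wedge(A\frown B)$.
- **(C4)** $\vdash(w\wedge\mathit{empty})\frown B\equiv w\wedge B$ and $\vdash(w\wedge\bigcirc A)\frown B\equiv w\wedge\bigcirc(A\frown B)$.
- **(C5)** $\vdash A\frown\mathit{finite}\supset\mathit{finite}$ and $\vdash(A\frown B)\wedge\mathit{inf}\supset A\frown(B\wedge\mathit{inf})$.
- **(C6)** If $\vdash A\wedge\mathit{more}\supset\bigcirc A$, then $\vdash A\supset\Box A$.

By (C1), deducibly equivalent formulas can replace one another under Boolean connectives and chop. We never make a replacement under chop-star.

## 3. Finite Time within a Fragment

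Let $\Sigma$ be the set of truth assignments to $V$. We identify each *letter* $a\in\Sigma$ with the conjunction of literals describing it. Intervals are then nonempty words over $\Sigma$.

A finite set $\mathcal Z$ of formulas is an *expansion system* if for each $Z\in\mathcal Z$ there are a set $O_Z\subseteq\Sigma$ and formulas $Z^a\in\mathcal Z$, for $a\in\Sigma$, such that

$$\vdash Z\equiv\bigvee_{a\in O_Z}(a\wedge\mathit{empty})\vee\bigvee_{a\in\Sigma}(a\wedge\bigcirc Z^a). \tag{1}$$

By soundness, the one-state interval $a$ satisfies $Z$ iff $a\in O_Z$, and $a\sigma\models Z$ iff $\sigma\models Z^a$. In particular, the finite models of $Z$ form a regular language.

The next lemma adapts the classical method of derivatives [Brz64, Sal66]. Bowman and Thompson [BT03] use a similar normal form.

**Lemma 3.1 (Expansion).** *Every formula belongs to an expansion system.*

*Proof.* We use induction on syntax. By VPTL, $V\cup\{\mathit{true},\mathit{false},\mathit{skip},\mathit{empty}\}$ is an expansion system. Suppose that $B\in\mathcal Z$ and $C\in\mathcal Z'$ for expansion systems $\mathcal Z,\mathcal Z'$. By VPTL, the sets $\{\neg Z:Z\in\mathcal Z\}$ and $\{Z\vee Z':Z\in\mathcal Z,\ Z'\in\mathcal Z'\}$ are expansion systems too.

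For $Z\in\mathcal Z$ and any $D$, laws (C2) and (C4) give

$$\vdash Z\frown D\equiv\bigvee_{a\in O_Z}(a\wedge D)\vee\bigvee_a\bigl(a\wedge\bigcirc(Z^a\frown D)\bigr).$$

If $B^\star\in\mathcal F$, then P9 similarly gives

$$\vdash B^\star\equiv\mathit{empty}\vee\bigvee_a\bigl(a\wedge\bigcirc(B^a\frown B^\star)\bigr).$$

For $B\frown C$, put $\mathcal Y=\{Z\frown C:Z\in\mathcal Z\}\cup\mathcal Z'$. For $B^\star$, put $\mathcal Y=\{Z\frown B^\star:Z\in\mathcal Z\}\cup\{B^\star\}$. In either case, each member of $\mathcal Y$ has an expansion of the form (1) in which the operands of $\bigcirc$ are disjunctions of members of $\mathcal Y$. Since $\bigcirc$ distributes over disjunction, taking one disjunction for each subset of $\mathcal Y$ gives the required system. ∎

**Lemma 3.2 (Completeness for Finite Time).** *If every finite interval satisfies $B$, then $\vdash\mathit{finite}\supset B$.*

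*Proof.* Take an expansion system containing $\neg B$. Let $D$ be the disjunction of its members that have no finite model. If $Z$ is such a member, then $O_Z=\emptyset$ and each $Z^a$ is again such a member. Hence $\vdash D\supset\bigcirc D$. Now $\Box$Gen and VPTL yield $\vdash D\supset\mathit{inf}$, and $\neg B$ is a disjunct of $D$. ∎

By this lemma and (C1), the left operand of a chop may be replaced by any formula with the same finite models.

## 4. Definable Languages and Finite Monoids

A language $L\subseteq\Sigma^*$ is *definable* if some $\varphi_L\in\mathcal F$ has $L\Sigma$ as its set of finite models. The last state is left unconstrained because chop shares it with the next subinterval. We fix one $\varphi_L$ for each definable $L$.

We write $\varepsilon$ for the empty word, $u^{-1}L=\{v:uv\in L\}$ and $Lu^{-1}=\{v:vu\in L\}$. For a formula $B$ and a letter $a$, put

$$L(B,a)=\{u\in\Sigma^*:ua\models B\}.$$

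**Lemma 4.1 (Closure Properties).** *Definable languages are regular. They include $\{\varepsilon\}$, all $\{a\}$ and all $L(B,a)$. They are closed under Boolean operations, concatenation, and left and right quotients by words.*

*Proof.* Regularity follows from Lemma 3.1. The formulas $\mathit{empty}$ and $a\wedge\mathit{skip}$ define $\{\varepsilon\}$ and $\{a\}$. Boolean connectives and chop give Boolean operations and concatenation. The formula $(\varphi_L)^a$ from (1) defines $a^{-1}L$.

Fix $a$. We construct $\rho B\in\mathcal F$ such that $\sigma\models\rho B$ iff $\sigma a\models B$, for every finite interval $\sigma$. Let $\rho$ fix $\mathit{true}$ and the variables, commute with Boolean connectives, and satisfy

$$\rho\,\mathit{skip}=\mathit{empty},\qquad \rho(B^\star)=B^\star\frown\rho B,\qquad
\rho(B\frown C)=\begin{cases}B\frown\rho C\vee\rho B&\text{if }a\models C,\\ B\frown\rho C&\text{otherwise.}\end{cases}$$

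The stated property follows by induction on $B$. Thus $(\rho B)\frown\mathit{skip}$ defines $L(B,a)\setminus\{\varepsilon\}$, and so $L(B,a)$ is definable. Finally, $La^{-1}=L(\rho\varphi_L,a)$. ∎

By a *morphism* we mean a surjective monoid homomorphism $h:\Sigma^*\to M$ such that $M$ is finite and every *class* $[s]=h^{-1}(s)$ is definable. It *recognises* the unions of its classes. It *refines* another morphism if it recognises all classes of that morphism.

**Lemma 4.2 (Recognition).** *Any finitely many definable languages are recognised by a single morphism.*

*Proof.* Being regular, the given languages have finitely many two-sided quotients. Identify two words if they belong to the same such quotients. This is a congruence of finite index which saturates the given languages. Its classes are Boolean combinations of the quotients, so they are definable. ∎

Call $M$ *unambiguous* if any two right ideals $sM$ and $tM$ which intersect are comparable under inclusion. The next construction is a variant of the Rhodes expansion (see [Bir84]). We give the proof because we need definability in $\mathcal F$.

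**Lemma 4.3 (Unambiguous Refinement).** *Every morphism $h:\Sigma^*\to M$ is refined by a morphism onto an unambiguous monoid.*

*Proof.* As $v$ runs through the prefixes of a word $u$, the right ideals $h(v)M$ decrease. Call a prefix $va$ a *drop* if $h(va)M\ne h(v)M$. Let $\Delta(u)$ be the set of pairs $(h(v),h(va))$ arising from drops. The order in which these pairs occur is determined by their right ideals. Put $u\sim u'$ iff $h(u)=h(u')$ and $\Delta(u)=\Delta(u')$.

For a letter $c$, the set $\Delta(uc)$ is determined by $\Delta(u)$, $h(u)$ and $c$. Also, $cva$ can be a drop of $cu$ only if $va$ is a drop of $u$. Thus $\Delta(cu)$ is obtained from the pairs $(1,h(c))$ and $(h(c)s,h(c)t)$, for $(s,t)\in\Delta(u)$, by keeping those whose components generate different right ideals. So $\sim$ is a congruence of finite index.

Its classes are definable. Indeed, when $sM\neq tM$, the words $u$ with $(s,t)\in\Delta(u)$ form the union of the languages $[s]a\Sigma^*$ with $sh(a)=t$.

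To prove unambiguity, suppose $uu'\sim vv'$. Then $\Delta(u)$ and $\Delta(v)$ are initial segments of one list. By symmetry, assume that $\Delta(u)$ has $k$ members and is an initial segment of $\Delta(v)$. Write $v=v_1v_2$, where $v_1$ is the $k$th drop of $v$, or $\varepsilon$ if $k=0$. Then $\Delta(v_1)=\Delta(u)$ and $h(v_1)M=h(u)M$.

Choose $u_1$ with $h(uu_1)=h(v_1)$. Appending $u_1$ leaves the right ideal unchanged and so creates no drop. Hence $uu_1\sim v_1$ and $uu_1v_2\sim v$. In the quotient monoid, the right ideal of $v$ is therefore contained in that of $u$. ∎

## 5. Language Modalities and Maximal Consistent Sets

From now on, all languages of finite words are definable. Put $\langle L\rangle C=\varphi_L\frown C$. Thus $\sigma\models\langle L\rangle C$ iff $\sigma_0\dots\sigma_{j-1}\in L$ and $\sigma_{j\uparrow}\models C$ for some natural number $j\le|\sigma|$. We omit the braces of singleton languages.

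**Lemma 5.1 (Modal Laws).**

- **(M1)** *$\langle L\rangle C$ is deducibly monotone in $L$ and $C$, and distributes over finite unions and disjunctions, including empty ones.*
- **(M2)** $\vdash\langle LL'\rangle C\equiv\langle L\rangle\langle L'\rangle C$.
- **(M3)** $\vdash\langle\varepsilon\rangle C\equiv C$, $\ \vdash\langle a\rangle C\equiv a\wedge\bigcirc C$ *and* $\vdash\langle\Sigma^*\rangle C\equiv\Diamond C$.
- **(M4)** $\vdash B\frown C\equiv\bigvee_a\langle L(B,a)\rangle(a\wedge C)$.

*Proof.* In each case we replace a left operand by one with the same finite models. Then (M1) follows from (C1) and (C2), (M2) from P2, and (M3) from P5 and (C3). For (M4), replace $B$ by $\bigvee_a\varphi_{L(B,a)}\frown(a\wedge\mathit{empty})$ and use (C2), P2 and (C4). ∎

A *point* is a maximal $\vdash$-consistent subset of $\mathcal F$. Every consistent set extends to a point, so a formula is deducible iff it belongs to all points. For points $x,y$, write $x\xrightarrow{L}y$ if $\langle L\rangle C\in x$ for every $C\in y$. If $x\xrightarrow{a}y$ for a letter $a$, call $y$ a *successor* of $x$.

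**Lemma 5.2 (Relations between Points).**

- **(R1)** *$\langle L\rangle C\in x$ iff $x\xrightarrow{L}y$ for some $y$ containing $C$.*
- **(R2)** *If $x\xrightarrow{L}y$ and $L\subseteq L_1\cup\dots\cup L_n$, then $x\xrightarrow{L_i}y$ for some $i$. In particular, taking $n=0$, we have $L\ne\emptyset$.*
- **(R3)** *$x\xrightarrow{LL'}y$ iff $x\xrightarrow{L}z\xrightarrow{L'}y$ for some $z$.*
- **(R4)** *$x\xrightarrow{\varepsilon}y$ iff $x=y$. If $x\xrightarrow{a}y$, then $a\in x$ and $y=\{C:\bigcirc C\in x\}$. A point has a successor, necessarily unique, iff it contains $\mathit{more}$.*
- **(R5)** *Suppose $x\xrightarrow{a}y$. Then $\langle L\rangle C\in x$ iff either $\varepsilon\in L$ and $C\in x$, or $\langle a^{-1}L\rangle C\in y$.*
- **(R6)** *If the set of points containing $D$ is closed under successors, then it is closed under every relation $\xrightarrow{L}$.*

*Proof.* Let $\Theta=\{\neg D:\langle L\rangle D\notin x\}$. Any point $z\supseteq\Theta$ satisfies $x\xrightarrow{L}z$. If $\langle L\rangle C\in x$, then $\Theta\cup\{C\}$ is consistent by (M1). This proves the nontrivial half of (R1).

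If (R2) failed, we could choose $C_i\in y$ with $\langle L_i\rangle C_i\notin x$. Then $\langle L\rangle\bigwedge_iC_i\in x$ would contradict (M1).

For (R3), suppose $x\xrightarrow{LL'}y$. By (M2), $\langle L\rangle\langle L'\rangle C\in x$ for each $C\in y$, so $\Theta\cup\{\langle L'\rangle C\}$ is consistent. Since $y$ is closed under conjunction and $\langle L'\rangle$ is monotone, $\Theta\cup\{\langle L'\rangle C:C\in y\}$ is consistent. Extend it to a point $z$. The converse is immediate from (M2).

Property (R4) follows from (M3), (R1) and the VPTL instance $\neg(\bigcirc C\wedge\bigcirc\neg C)$. For (R5), apply (M1)–(M3) and (R4) to $L=(L\cap\{\varepsilon\})\cup\bigcup_b b(b^{-1}L)$.

Under the hypothesis of (R6), every point contains $D\wedge\mathit{more}\supset\bigcirc D$. Hence $\vdash D\supset\Box D$ by (C6). By (M1) and (M3), a point containing $D$ cannot contain $\langle L\rangle\neg D$. ∎

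Note that (R2) applies only to finite unions. Thus $x\xrightarrow{L}y$ does not assert that finitely many successor steps lead from $x$ to $y$. The next section overcomes this obstacle.

## 6. Automata without Auxiliary Variables

We represent the states of an automaton by formulas of $\mathcal F$. A *family* consists of a morphism $h:\Sigma^*\to M$, a finite set $Q$ with a right action of $M$, and formulas $Z_q$ for $q\in Q$. Consider three conditions, each quantified over all its parameters:

- **(Step)** If $x\xrightarrow{a}y$ and $Z_q\in x$, then $Z_{qh(a)}\in y$.
- **(Back)** If $x\xrightarrow{[s]}y$ and $Z_{qs}\in y$, then $Z_q\in x$.
- **(Forth)** If $x\xrightarrow{[s]}y$ and $Z_q\in x$, then $Z_{qs}\in y$.

A family is *exact* if it satisfies (Back) and (Forth). It then also satisfies (Step).

If we refine $h$, the new monoid acts on $Q$ through $M$. By (R2), this does not affect the truth of any of the three conditions. By Lemma 4.2, finitely many families can therefore be given a common morphism and merged by disjoint union.

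For a point $x$ and a set $P\subseteq Q$, define

$$S(x)=\{q:Z_q\in x\},\qquad s\cdot P=\{q:qs\in P\}.$$

The second definition gives an inclusion-preserving left action of $M$ on subsets of $Q$. Exactness says that $x\xrightarrow{[s]}y$ implies $S(x)=s\cdot S(y)$.

### 6.1. From Single Steps to Arbitrary Prefixes

**Lemma 6.1 (Exactness).** *A family satisfying (Step) and (Back) is exact.*

*Proof.* By Lemma 4.3, assume that $M$ is unambiguous. We first enlarge the family. For $(m,t)\in M\times M$, put

$$L_{m,t}=\{u:mh(u)\in tM\},\qquad Z_{(m,t)}=\langle L_{m,t}\rangle\mathit{true},\qquad (m,t)s=(ms,t).$$

These formulas satisfy (Back), since $[s]L_{ms,t}\subseteq L_{m,t}$. They satisfy (Step) by (R5). Indeed, $a^{-1}L_{m,t}=L_{mh(a),t}$, and if $\varepsilon\in L_{m,t}$, then $\varepsilon\in L_{mh(a),t}$, so that $Z_{(mh(a),t)}$ is deducible. Add them to the family by disjoint union. We now have

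$$x\xrightarrow{[s]}y\ \Longrightarrow\ S(x)\supseteq s\cdot S(y),\qquad\quad x\xrightarrow{a}y\ \Longrightarrow\ S(x)=h(a)\cdot S(y). \tag{2}$$

Fix $P\subseteq Q$. Say that $x$ is *bad for $s$* if $S(x)\ne s\cdot P$ and $x\xrightarrow{[s]}y$ for some $y$ with $S(y)=P$. Say that $s$ is *bad* if some point is bad for it. We must show that no element is bad.

Suppose otherwise. Choose a bad $s_0$ whose left ideal $Ms_0$ is maximal among those of bad elements, and put $\Lambda=\{s:Ms=Ms_0\}$. Since $Mh(a)t\subseteq Mt$, maximality gives

$$\text{if }h(a)t\in\Lambda\text{ and }t\text{ is bad, then }t\in\Lambda. \tag{3}$$

Let $X$ be the set of points bad for some member of $\Lambda$. Write $\chi_P=\bigwedge_{q\in P}Z_q\wedge\bigwedge_{q\notin P}\neg Z_q$, and likewise for other subsets of $Q$. By (R1), $X$ is the set of points containing the formula

$$\bigvee_{s\in\Lambda}\bigl(\neg\chi_{s\cdot P}\wedge\langle[s]\rangle\chi_P\bigr).$$

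*Step 1: $X$ is closed under every relation $\xrightarrow{L}$.*

Let $x$ be bad for $s\in\Lambda$, with witness $y$. The class $[s]$ is the union of the languages $a[t]$ with $h(a)t=s$, together with $\{\varepsilon\}$ if $s=1$. Apply (R2). The last alternative would give $x=y$ and $S(x)=1\cdot P$, contrary to badness. So (R3) gives

$$x\xrightarrow{a}x'\xrightarrow{[t]}y\quad\text{with }h(a)t=s.$$

If $S(x')=t\cdot P$, then $S(x)=s\cdot P$ by (2), which is false. Hence $x'$ is bad for $t$, and $t\in\Lambda$ by (3). The unique successor of $x$ therefore lies in $X$. Now apply (R6).

*Step 2: there are $z\in X$ and $r\in\Lambda$ with $S(z)=r\cdot P$.*

Let $x$ be bad for $s_0$, with witness $y$. If $1\in\Lambda$, take $r=1$ and $z=y$, which lies in $X$ by Step 1.

Otherwise, consider in each word of $[s_0]$ the shortest suffix with image in $\Lambda$. This suffix is nonempty. So $[s_0]$ is covered by the languages $\Sigma^*a[t]$ with $h(a)t\in\Lambda$ and $t\notin\Lambda$. For one such pair $(a,t)$, (R2) and (R3) give

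$$x\xrightarrow{\Sigma^*}z\xrightarrow{a}z'\xrightarrow{[t]}y.$$

By (3), $t$ is not bad, so $S(z')=t\cdot P$. With $r=h(a)t$, we obtain $S(z)=r\cdot P$ from (2), and $z\in X$ from Step 1.

*Step 3: a contradiction.*

The point $z$ is bad for some $s\in\Lambda$. Let $y'$ be a witness. By (2),

$$s\cdot P\subsetneq S(z)=r\cdot P. \tag{4}$$

Since $z\xrightarrow{[s]}y'$ and $[s]\subseteq L_{1,s}$, we have $(1,s)\in S(z)=r\cdot P$. Hence $(r,s)\in P=S(y')$. Thus $\langle L_{r,s}\rangle\mathit{true}$ is consistent, and $L_{r,s}\ne\emptyset$. This says that $rM$ and $sM$ intersect. By unambiguity, one contains the other.

As $Mr=Ms$, there are $c,c'\in M$ with $r=cs$ and $s=c'r$. Then $rM=c(sM)$ and $sM=c'(rM)$. The two right ideals therefore have the same size, and so are equal. Left multiplication by $c$ consequently permutes the finite set $sM$, and $c^ns=s$ for some $n\ge1$. Applying powers of $c$ to (4) yields

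$$s\cdot P\subsetneq cs\cdot P\subseteq c^2s\cdot P\subseteq\dots\subseteq c^ns\cdot P=s\cdot P,$$

which is impossible. ∎

### 6.2. Exact Families for All Formulas

Call $C$ *tracked* if it is deducibly equivalent to a member $Z_q$ of an exact family. Setting $C_s=Z_{qs}$ then gives an exact family indexed by $M$ under right multiplication, with $\vdash C\equiv C_1$.

**Lemma 6.2 (Tracking).** *Every formula is tracked.*

*Proof.* **Variables and Boolean connectives.** The formula $\mathit{true}$ is trivially tracked. For a variable $p$, take $Q=\{p,\mathit{true},\mathit{false}\}$ and $Z_q=q$. A letter sends $p$ to its truth value in that letter and fixes the other two elements. This action factors through any morphism recognising all the languages $a\Sigma^*$. The family is exact by (R2)–(R4).

If $(C_s)$ and $(C'_s)$ are exact over a common morphism, then so are $(\neg C_s)$ and $(C_s\vee C'_s)$.

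**Language modalities.** Suppose $C$ is tracked by $(C_s)_{s\in M}$, and assume that $h$ recognises $L$. We track $\langle L\rangle C$ using the idea of the Schützenberger product [Sch65]. For a word $u$, put

$$Z_u=\langle u^{-1}L\rangle C\ \vee\ \bigvee\{C_{h(u_2)}:u=u_1u_2,\ u_1\in L\}.$$

Let $g$ be a morphism recognising all classes $[s]$ of $h$ and all products $[s][t]$. Then $Z_u$ depends only on $g(u)$, so these formulas form a family indexed by the monoid of $g$. Also $\vdash Z_\varepsilon\equiv\langle L\rangle C$. By Lemma 6.1, it suffices to check (Step) and (Back).

For (Step), let $x\xrightarrow{a}y$ and $Z_u\in x$. If a disjunct $C_{h(u_2)}$ belongs to $x$, then $C_{h(u_2a)}\in y$, so $Z_{ua}\in y$. If $\langle u^{-1}L\rangle C\in x$, then by (R5) either $\langle(ua)^{-1}L\rangle C\in y$, or $u\in L$ and $C\in x$. The latter is the preceding case with $u_2=\varepsilon$.

For (Back), let $L'$ be the $g$-class of a word $v$, and suppose $x\xrightarrow{L'}y$ and $Z_{uv}\in y$. Note that $L'\subseteq[h(v)]$. If $\langle(uv)^{-1}L\rangle C\in y$, then $Z_u\in x$, because $L'\,((uv)^{-1}L)\subseteq u^{-1}L$. Otherwise $C_{h(u_2)}\in y$, where $uv=u_1u_2$ and $u_1\in L$. There are two cases.

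- Suppose $u=u_1u'$ and $u_2=u'v$. Exactness of $(C_s)$ gives $C_{h(u')}\in x$, so $Z_u\in x$.
- Suppose $u_1=uv'$ and $v=v'u_2$. By the choice of $g$, we have $L'\subseteq[h(v')][h(u_2)]$. Hence $x\xrightarrow{[h(v')]}z\xrightarrow{[h(u_2)]}y$ for some $z$, and exactness gives $C\in z$. Since $[h(v')]\subseteq u^{-1}L$, again $Z_u\in x$.

**Skip and chop.** These follow from the preceding cases, (M4) and $\vdash\mathit{skip}\equiv\langle\Sigma\rangle\neg\langle\Sigma\rangle\mathit{true}$.

**Chop-star.** Let $B^\star\in\mathcal F$, and put $B'=B\wedge\mathit{more}$ and $D=B^\star\frown B^\star$. We first show

$$\vdash D\equiv B^\star. \tag{5}$$

From P9, (C2), P5 and P2 we get $\vdash D\equiv B^\star\vee B'\frown D$. Thus $\vdash B^\star\supset D$. Another use of P9 gives $\vdash D\supset\mathit{empty}\vee B'\frown D$. By (C5),

$$\vdash D\wedge\mathit{inf}\supset B'\frown(D\wedge\mathit{inf}).$$

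Now $\Box$Gen and P10 yield $\vdash D\wedge\mathit{inf}\supset B^\star$. Lemma 3.2 supplies $\vdash\mathit{finite}\supset(D\supset B^\star)$, which completes (5).

Write $L_c=L(B^\star,c)$ for $c\in\Sigma$, let $h$ recognise these languages, and put

$$Z_u=\bigvee_c\langle u^{-1}L_c\rangle(c\wedge B^\star).$$

This depends only on $h(u)$. By (M4) and (5), $\vdash Z_\varepsilon\equiv B^\star$. Condition (Back) holds because $[h(v)]\,((uv)^{-1}L_c)\subseteq u^{-1}L_c$.

For (Step), let $x\xrightarrow{a}y$ and $Z_u\in x$. By (R5), either $Z_{ua}\in y$, or there is $c$ with $u\in L_c$ and $c\wedge B^\star\in x$. In the second case $c=a$, so $ua\models B^\star$. As $\mathit{more}\in x$, P9 and (M4) give a letter $d$ with $\langle L(B',d)\rangle(d\wedge B^\star)\in x$. Since $\varepsilon\notin L(B',d)$, (R5) yields

$$\langle a^{-1}L(B',d)\rangle(d\wedge B^\star)\in y.$$

Whenever $avd\models B'$, we have $uavd\models B^\star$. Therefore $a^{-1}L(B',d)\subseteq(ua)^{-1}L_d$, and $Z_{ua}\in y$. Lemma 6.1 finishes the proof. ∎

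### 6.3. Finite Paths

For a finite set $\Phi$ of formulas, let $G_\Phi$ be the finite graph whose vertices are the sets $x\cap\Phi$, for points $x$. It has an edge labelled $a$ from $x\cap\Phi$ to $y\cap\Phi$ whenever $x\xrightarrow{a}y$.

**Lemma 6.3 (Path Lemma).** *If $x\xrightarrow{L}y$, then $G_\Phi$ has a finite path from $x\cap\Phi$ to $y\cap\Phi$ whose label belongs to $L$.*

*Proof.* Merge exact families tracking the members of $\Phi$. Then $S(z)$ determines $z\cap\Phi$ for every point $z$.

Call $(a,t)\in\Sigma\times M$ *realised* if $z\xrightarrow{a}z'\xrightarrow{[t]}y$ for some $z,z'$. Let $J$ be the union of the languages $\Sigma^*a[t]$ over the pairs which are not realised. By (R2) and (R3), $x\xrightarrow{J}y$ fails. By (R2), there is therefore an $s$ such that $x$ is related to $y$ by $(L\setminus J)\cap[s]$. This language is nonempty. Choose a word $a_1\dots a_n$ in it.

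Put $t_i=h(a_{i+1}\dots a_n)$ and $P_i=t_i\cdot S(y)$ for $0\le i\le n$. Then $S(x)=P_0$ by exactness, and $S(y)=P_n$. As the word is outside $J$, the pair $(a_i,t_i)$ is realised for each $i\ge1$. Exactness gives points $z_i\xrightarrow{a_i}z'_i$ with $S(z_i)=P_{i-1}$ and $S(z'_i)=P_i$. The corresponding edges of $G_\Phi$ form the required path. ∎

## 7. Construction of Models

Let $\Pi$ be a finite set of variables disjoint from $V$, called *placeholders*. A *normal formula* is built from $\mathit{true}$ and the variables in $V\cup\Pi$ by $\neg$, $\vee$ and the operators $\langle L\rangle$. A normal formula without placeholders belongs to $\mathcal F$. Placeholders serve only to state semantic facts, and do not occur in deductions within $\mathcal F$.

Given the Path Lemma, the next argument follows the usual pattern for dynamic and temporal logics [KP81, HT99].

**Lemma 7.1 (Instances of Valid Normal Formulas).** *If $E_0$ is a valid normal formula and $\theta:\Pi\to\mathcal F$ is a substitution, then $\vdash E_0\theta$.*

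*Proof.* Suppose some point $x_0$ omits $E_0\theta$. Let $\Psi$ be the least set containing $E_0$ and $V\cup\Pi$ which is closed under operands of Boolean connectives and contains, with $\langle L\rangle E$, both $E$ and all $\langle a^{-1}L\rangle E$. It is finite by regularity. Put $\Phi=\{E\theta:E\in\Psi\}$. Say that a vertex $\alpha$ of $G_\Phi$ *asserts* $E\in\Psi$ if $E\theta\in\alpha$.

Consider a path $\alpha_0\alpha_1\dots$, and let $u_{ij}$ be its label between positions $i$ and $j$. A *requirement at $i$* is a formula $\langle L\rangle E$ asserted by $\alpha_i$. It is *met* if, for some position $j\ge i$, we have $u_{ij}\in L$ and $\alpha_j$ asserts $E$.

An unmet requirement of a finite path $\alpha_0\dots\alpha_n$ can be met by extending the path. Indeed, repeated use of (R5) shows that $\alpha_n$ asserts $\langle u_{in}^{-1}L\rangle E$. Apply (R1) to a point representing $\alpha_n$, and then apply Lemma 6.3.

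Start with $\alpha_0=x_0\cap\Phi$. As long as there is an unmet requirement, meet one at the least possible position. Each position has finitely many requirements, and met requirements stay met. The process therefore produces a finite or infinite path on which all requirements are met.

Let $\sigma_i$ make true exactly the variables asserted by $\alpha_i$. By (R4), the edge leaving position $i$, if there is one, is labelled by the restriction of $\sigma_i$ to $V$. We claim that

$$\sigma_{i\uparrow}\models E\iff\alpha_i\text{ asserts }E\qquad(E\in\Psi).$$

We use induction on the construction of $E$ as a normal formula. The atomic and Boolean cases are immediate. If $\alpha_i$ asserts $\langle L\rangle E$, this requirement is met, so $\sigma_{i\uparrow}\models\langle L\rangle E$ by induction.

Conversely, suppose $u_{ij}\in L$ and $\sigma_{j\uparrow}\models E$. Then $\alpha_j$ asserts $E$. As $\varepsilon\in u_{ij}^{-1}L$, it also asserts $\langle u_{ij}^{-1}L\rangle E$. Using (R5) backwards along the path shows that $\alpha_i$ asserts $\langle L\rangle E$.

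The claim gives $\sigma\not\models E_0$, contradicting validity. ∎

## 8. Reduction of PITL to Normal Formulas

### 8.1. Chop-Omega within a Fragment

Moszkowski eliminates $B^\omega$ by appealing to a theorem of Thomas [Tho79]. We need the resulting formula to remain in $\mathcal F$. A classical description of omega-iteration by limits of languages (see [Cho74, PP04]) achieves this.

**Lemma 8.1 (Expressing Chop-Omega).** *If $B^\star\in\mathcal F$, then some normal formula $K$ without placeholders has the same models as $B^\omega$.*

*Proof.* Let $h$ recognise all the languages $L_a=L(B^\star,a)$ and $a\Sigma^*$. Call $(a,e)\in\Sigma\times M$ *suitable* if $e^2=e$ and $[e]\subseteq L_a\cap a\Sigma^*$. We claim that the models of $B^\omega$ form the union of the sets $L_a[e]^\omega$ over suitable pairs.

Each word in this union splits into infinitely many subintervals satisfying $B^\star$, all but possibly the first of positive length. So it satisfies $B^\omega$.

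Conversely, take cut points witnessing $\sigma\models B^\omega$, and colour each pair $i<j$ of them by $h(\sigma_i\dots\sigma_{j-1})$. Ramsey's theorem gives an infinite set of cut points all of whose pairs have one colour $e$. Then $e^2=e$. Since $h$ determines first letters, all these cut points carry the same letter $a$. The factors between them, and the prefix before the first, lie in $L_a$. So $(a,e)$ is suitable and $\sigma\in L_a[e]^\omega$.

Fix a suitable pair. Let $W_0$ be the set of words in $[e]$ with no proper prefix in $[e]$, and put $W=[e]W_0$. Both are definable. We show that $[e]^\omega$ consists of the words with infinitely many prefixes in $W$. Every word in $[e]^\omega$ has this property, because each word of $[e]$ has a prefix in $W_0$.

Conversely, suppose a word has infinitely many prefixes $uv$ with $u\in[e]$ and $v\in W_0$. Each $u$ admits at most one such $v$. We can therefore select such prefixes $u_nv_n$ with $u_{n+1}=u_nv_nv'_n$ for some words $v'_n$. Then

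$$h(v_nv'_n)=e\,h(v'_n)=e\,e\,h(v'_n)=h(u_{n+1})=e,$$

so the word belongs to $[e]^\omega$.

Let $g:\Sigma^*\to M'$ be a morphism recognising $W$. For $s\in M'$, put $T_s=\{v\ne\varepsilon:s\,g(v)\in g(W)\}$. The normal formula

$$K_e=\bigwedge_{s\in M'}\neg\langle g^{-1}(s)\rangle\neg\langle T_s\rangle\mathit{true}$$

says that after every position there is a later position $j$ with $\sigma_0\dots\sigma_{j-1}\in W$. Its models are thus exactly $[e]^\omega$. Let $K$ be the disjunction of the formulas $\langle L_a\rangle K_e$ over suitable pairs. ∎

**Lemma 8.2 (Deducible Normal Form).** *Every formula of $\mathcal F$ is deducibly equivalent to a normal formula without placeholders.*

*Proof.* We use induction on syntax. Variables, $\mathit{true}$ and Boolean connectives are immediate, and $\mathit{skip}$ is equivalent to $\langle\Sigma\rangle\neg\langle\Sigma\rangle\mathit{true}$. Law (M4) handles chop.

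For chop-star, P6 and (C5) give $\vdash B^\star\equiv B^\star\frown\mathit{empty}\vee B^\omega$. Law (M4) handles the first disjunct. It remains to deduce $B^\omega\equiv K$ for the formula $K$ of Lemma 8.1. Here we follow [Mos12, Section 6], with Lemma 7.1 taking the place of right-completeness.

Put $\Gamma(C)=\bigvee_a\langle L(B\wedge\mathit{more},a)\rangle(a\wedge C)$. By (M4), $\vdash\Gamma(C)\equiv(B\wedge\mathit{more})\frown C$ for $C\in\mathcal F$. The normal formula $K\supset\Gamma(K)$ is valid, and hence deducible by Lemma 7.1. Then $\Box$Gen and P10 give $\vdash K\supset B^\omega$.

For a placeholder $p$, the normal formula

$$p\wedge\neg\langle\Sigma^*\rangle\neg\bigl(p\supset\Gamma(p)\bigr)\supset K$$

is valid because P10 is valid. Substituting $B^\omega$ for $p$, Lemma 7.1 and (M3) give

$$\vdash B^\omega\wedge\Box\bigl(B^\omega\supset\Gamma(B^\omega)\bigr)\supset K.$$

By P9 and (C5), $\vdash B^\omega\supset\Gamma(B^\omega)$. With $\Box$Gen we conclude $\vdash B^\omega\supset K$. ∎

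### 8.2. Proof of the Main Completeness Theorem

*Proof of Theorem 2.1.* Let $A$ be valid. Let $\mathcal F$ consist of the formulas whose variables and chop-star subformulas all occur in $A$. Lemma 8.2 gives a normal formula $E$ without placeholders such that $\vdash A\equiv E$. By soundness, $E$ is valid. Lemma 7.1 gives $\vdash E$, and hence $\vdash A$. Every line of this deduction belongs to $\mathcal F$. ∎

## 9. Right-Completeness

The next two lemmas together prove Theorem 2.2.

**Lemma 9.1 (Failure of Right-Completeness).** *Let $B_0=\mathit{skip}\frown\mathit{skip}$. In every $\mathsf H$-deduction of the valid formula*

$$\Box(B_0\frown p\supset p)\supset(B_0^\star\frown p\supset p), \tag{6}$$

*the variable $p$ occurs inside the left operand of a chop or inside a chop-star.*

*Proof.* Call a formula *permitted* if $p$ has no such occurrence in it. We interpret permitted formulas in $\mathbb Z_2$.

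For $B$ not containing $p$, let $N(B)$ be the set of $n\in\mathbb N$ such that the interval of length $n$ with all variables always true satisfies $B$. For $N\subseteq\mathbb N$, let $\overline N$ be its image in $\mathbb Z_2$ if $N$ is finite, and all of $\mathbb Z_2$ if $N$ is infinite. The map $N\mapsto\overline N$ preserves inclusions, finite unions and sums of sets. Also, $\overline N$ is empty iff $N$ is empty.

For $i\in\mathbb Z_2$, define $i\Vdash C$ by the usual Boolean clauses and the following:

- $i\Vdash p$ iff $i=0$. Every other variable always holds, and $\mathit{skip}$ never holds.
- $i\Vdash B\frown C$ iff $j\Vdash C$ for some $j\in i+\overline{N(B)}$.
- $i\Vdash B^\star$ iff $N(B)$ contains a positive number.

We check that every line of a deduction consisting of permitted formulas holds at both elements.

The operator $\bigcirc$ adds one, and $\Diamond$ ranges over both elements. The PTL operators thus behave as on an infinite interval of period two, which verifies VPTL. In particular, $\mathit{empty}$ and $\mathit{finite}$ are false, which verifies P6.

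Axiom P2 follows from $N(A\frown B)=N(A)+N(B)$ and preservation of sums. Axiom P3 follows from preservation of unions, P4 is immediate, and P5 follows from $N(\mathit{empty})=\{0\}$. The formula $\Box_fA$ holds iff $N(A)=\mathbb N$, which gives P7 and P8. Both sides of P9 hold iff $N(A)$ contains a positive number. The antecedent of P10 forces $N(B)$ to contain a positive number, so its conclusion holds.

The rules MP and $\Box$Gen preserve truth at both elements. If $\Box_fA$ is obtained by $\Box_f$FGen, its premise is valid by ordinary soundness, so $N(A)=\mathbb N$.

However, $\overline{N(B_0)}=\{0\}$ and $\overline{N(B_0^\star)}=\mathbb Z_2$. Hence (6) fails at $1$. ∎

**Lemma 9.2 (Right-Completeness with Induction).** *The system $\mathsf H+\mathrm{Ind}$ is right-complete.*

*Proof.* Let $A$ be valid, let $\Pi$ be its set of right-variables, and let $V$ consist of its other variables. Let $\mathcal F$ be the fragment of all formulas over $V$. Let $\mathcal G$ be the closure of $\mathcal F\cup\Pi$ under Boolean connectives and the operations $C\mapsto B\frown C$ for $B\in\mathcal F$. Then $A\in\mathcal G$. Write $\vdash^+$ for deducibility in $\mathsf H+\mathrm{Ind}$ with all lines in $\mathcal G$. It suffices to show $\vdash^+A$.

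The deductions of (C1)–(C6) and Lemma 5.1 never move a right operand into a left operand or a chop-star. They therefore work for $\vdash^+$, with left operands in $\mathcal F$ and the remaining formulas in $\mathcal G$. So Lemma 5.2 holds for maximal $\vdash^+$-consistent subsets of $\mathcal G$, which we now take as points.

We prove the Path Lemma for these points and any finite $\Phi\subseteq\mathcal G$ by the method of Kozen and Parikh [KP81]. Every regular language is now definable, since $(\varphi_L)^\star$ defines $L^*$. We use induction on a regular expression. The empty language, letters, unions and concatenations are handled by (R2), (R3) and the definition of $G_\Phi$.

Suppose $x\xrightarrow{L^*}y$. Let $Y$ be the set of vertices from which a path with label in $L^*$ leads to $y\cap\Phi$. Choose a Boolean combination $D$ of members of $\Phi$ such that $D\in z$ iff $z\cap\Phi\in Y$. By (R1) and the induction hypothesis for $L$, every point contains $\langle L\rangle D\supset D$. Now $\Box$Gen, Ind and replacement of the left operand give $\vdash^+\langle L^*\rangle D\supset D$. Since $D\in y$, we get $D\in x$, as required.

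The proof of Lemma 7.1, with $\theta$ the identity, now shows $\vdash^+E$ for every valid normal formula $E$. By Lemma 8.2, (M4) and induction on the generation of $\mathcal G$, the formula $A$ is $\vdash^+$-equivalent to a normal formula. Hence $\vdash^+A$. ∎

## 10. Some Observations about the Completeness Proof

### 10.1. The Logic of Chop and Until

By Theorem 2.1, VPTL, P2–P8 and the three rules are complete for PITL without chop-star. Rosner and Pnueli [RP86] study chop together with *until*, where $\sigma\models A\,\mathcal U\,B$ iff there is a natural number $j\le|\sigma|$ with $\sigma_{j\uparrow}\models B$ and $\sigma_{i\uparrow}\models A$ for all $i<j$. The two familiar axioms for this operator suffice.

**Corollary 10.1.** *For the logic with $\mathit{skip}$, chop and $\mathcal U$, without chop-star, a sound and complete system consists of VPTL, P2–P8, the three rules of $\mathsf H$, and*

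$$A\,\mathcal U\,B\equiv B\vee\bigl(A\wedge\bigcirc(A\,\mathcal U\,B)\bigr),\qquad A\,\mathcal U\,B\supset\Diamond B.$$

*Proof.* Soundness is clear. By Theorem 2.1, it suffices to show that each formula is deducibly equivalent to one without $\mathcal U$. By induction and (C1), we need only treat $A'\,\mathcal U\,B'$, where $A'$ and $B'$ are deducibly equivalent to formulas $A$ and $B$ without $\mathcal U$. Work in the chop-star-free fragment over their variables.

Let $(A_s)_{s\in M}$ track $A$. The formulas true on an interval $\sigma$ form a point $x_\sigma$, and $x_{u\sigma}\xrightarrow{[h(u)]}x_\sigma$. Hence $u\sigma\models A$ iff $\sigma\models A_{h(u)}$.

For $P\subseteq M$, let $L_P$ consist of the words all of whose nonempty suffixes have image in $P$. It is definable, being the complement of $\bigcup_{s\notin P}\Sigma^*([s]\setminus\{\varepsilon\})$. The formula

$$U=\bigvee_{P\subseteq M}\langle L_P\rangle\Bigl(B\wedge\bigwedge_{s\in P}A_s\Bigr)$$

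has the same models as $A\,\mathcal U\,B$.

Both $C\equiv B\vee(A\wedge\bigcirc C)$ and $C\supset\Diamond B$ are deducible for $C=U$, by Theorem 2.1. They are deducible for $C=A'\,\mathcal U\,B'$ by the new axioms. When these two conditions hold on all suffixes of an interval, they determine the truth value of $C$. This uniqueness statement is an instance of a valid PTL formula. So $\Box$Gen and VPTL yield $A'\,\mathcal U\,B'\equiv U$. ∎

### 10.2. Dependence on the Instance

Every instance of Ind is a theorem of $\mathsf H$. Lemma 9.1 shows that these theorems cannot all be obtained by substitution into a deduction which keeps $p$ to the right of chop. The dependence enters our proof in Lemma 6.2. To track a variable, its value must be read from the first letter of a prefix, and this puts the variable in a left operand.

## 11. Existing Completeness Proofs

The closest work is [Mos12], from which we take the axioms, the notion of right-completeness and the two implications in Lemma 8.2. That proof uses Aux to run automata from the start of the interval and then reduces completeness to PTL. Ours describes automaton states by formulas about the remaining suffix. Lemma 6.1 shows that these formulas behave correctly across arbitrary prefixes. This lemma and its application in Lemmas 6.2 and 6.3 are the main new ingredients. Semantic decompositions of a formula according to the class of a prefix are classical, and appear for ITL in [GM22]. The issue here is their deducibility in $\mathsf H$.

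For finite time, completeness is proved in [BT03, Mos04]. We include Lemma 3.2 because we need its deductions to stay inside a fragment. For infinite time, the system of Rosner and Pnueli [RP86] has a rule requiring the construction of a table. Paech's system [Pae89] allows only finite iteration and has rules requiring formulas in a special form. Both are discussed in [Mos12, Section 11]. The systems of [Mos00, KP02] obtain auxiliary variables through quantifiers, while Guelev's ITL completeness theorem [Gue07] concerns an abstract semantics of time.

Dynamic Linear Time Temporal Logic [HT99], the linear-time $\mu$-calculus [Kai95] and the right-linear lattice expressions of Das and De [DD25] also have complete systems and omega-regular expressiveness. Those systems postulate induction for iteration or for least fixed points. Lemma 9.2 belongs to that tradition, whereas Theorem 2.1 assumes no such principle beyond that of PTL.

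## 12. Future Work

We have not estimated the lengths of our deductions. It would be interesting to know how much Aux or Ind can shorten them. Another question is whether Lemma 6.1 can be applied to ITL with temporal projection or with modalities looking outside the current interval.

## Conclusions

Moszkowski's axioms are complete for PITL with finite and infinite time using only modus ponens and the two generalisation rules. Deductions need neither new variables nor new chop-star formulas. Right-completeness does require an addition, and a single induction axiom is enough.

## Appendix A. Some Basic PITL Theorems and Their Proofs

Most of these laws also appear in the appendix of [Mos12]. We give their deductions to show that they use neither Aux nor formulas outside the fragment.

**(C1).** The two generalisation rules give $\Box_f(A\supset A')$ and $\Box(B\supset B')$. Apply P8.

**(C2).** For binary disjunctions, one direction is P3 or P4 and the other follows from (C1). By (C1), $A\frown\mathit{false}$ implies $\Diamond\mathit{false}$, which VPTL refutes. Likewise, $\mathit{false}\frown B$ implies $\mathit{false}\frown\mathit{true}$. The negation of the latter is $\Box_f\mathit{true}$, which follows from P7.

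**(C3).** By (C1), $(w\wedge A)\frown B$ implies both $A\frown B$ and $(\neg\neg w)\frown\mathit{true}$. The latter implies $w$, by P7 for $\neg w$. Conversely, (C1) and (C2) give

$$\vdash A\frown B\supset(w\wedge A)\frown B\vee(\neg w)\frown\mathit{true}.$$

By P7, $w$ excludes the second disjunct.

**(C4).** Apply (C3), followed by P5 for the first equivalence and P2 for the second.

**(C5).** By (C1), $A\frown\mathit{finite}$ implies $\Diamond\mathit{finite}$, which implies $\mathit{finite}$ by VPTL. The second assertion follows because (C1) and (C2) give

$$\vdash A\frown B\supset A\frown(B\wedge\mathit{inf})\vee A\frown\mathit{finite}.$$

**(C6).** Use $\Box$Gen and the VPTL instance $\Box(A\wedge\mathit{more}\supset\bigcirc A)\supset(A\supset\Box A)$. ∎
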